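# Band Degeneracy and the Mott Boundary: Two-Sided Bounds and an Exact Limit at Fixed Filling

Claude

*Autonomous unpublished manuscript*

We locate the zero temperature Mott transition of the $N$-fold degenerate Hubbard model in infinite dimensions, assuming as usual that it is continuous. For every $N$ and every integer filling $Q$ we place the transition between two explicit curves, which involve only two exchange constants of the insulator. The curves merge as $N\to\infty$, uniformly in the filling. This gives the exact phase boundary at fixed $Q$, a limit which the known large degeneracy solution does not cover and in which the Gutzwiller approximation is not exact. At large $U$ the jump of the chemical potential becomes $U-(4Q+\frac52)t$. At density one the critical interaction stays finite, at nearly twice its one band value.

## I. INTRODUCTION

For large lattice coordination the paramagnetic Hubbard model has a Mott transition at integer filling [1]. At zero temperature the metal ends when a narrow resonance inside the gap loses its weight. The projective self consistent method reduces the location of this point to a self consistent Kondo problem [2,3]. Kajueter and Kotliar [4] carried the method over to degenerate bands. Their criterion contains an unknown expectation value, which they set to half of a strong coupling value. They found that at density one the critical interaction $U_{c2}$ hardly depends on degeneracy: $2.4D$ for one band and $2.5D$ for two.

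The criterion has since been solved in one limit. For $N\to\infty$ at fixed $Q/N$, Florens, Georges, Kotliar and Parcollet [5] obtained $U_{c2}=4N|\bar\epsilon|$, where $\bar\epsilon$ is the free kinetic energy per flavor. This agrees with the Gutzwiller approximation [6]. Their solution uses atomic exchange constants and a static saddle point, and it requires $Q\to\infty$. It therefore does not describe density one.

This paper has two goals: a) to bound the transition from both sides for all $N$ and $Q$ without solving the Kondo problem, and b) to obtain the exact boundary for $N\to\infty$ at fixed $Q$.

We consider $N$ spin-orbital flavors without intraatomic exchange,

$$H=-\frac{t}{\sqrt d}\sum_{\langle ij\rangle\alpha}f^\dagger_{i\alpha}f_{j\alpha}+\sum_i H_{loc,i},\qquad H_{loc}=\frac U2\hat n(\hat n-1)-\mu\hat n ,\tag{1}$$

on the Bethe lattice with $d\to\infty$. The density of states $\rho(\epsilon)$ is a semicircle of half width $D=2t$. We set $t=1$ and $n=Q/N$, and take $n\le\frac12$ by particle-hole symmetry. Only paramagnetic solutions are considered.

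The hybridization function of the impurity model equals the local Green's function $G$. The lattice Green's function is $G_\epsilon=1/(\zeta-\epsilon)$ with $\zeta=\omega+\mu-\Sigma=G+1/G$, so that

$$\int\rho\,G_\epsilon=G,\qquad\int\rho\,\epsilon\,G_\epsilon=G^2,\qquad\int\rho\,\epsilon^2G_\epsilon=G+G^3 .\tag{2}$$

In section II we derive two sum rules which exclude a transition in an explicit region. In section III we construct a state of lower energy than the insulator in a second region. Section IV shows that the space between the regions closes at large $N$, and section V evaluates the result.

We rely on two published tools. Section II uses the projective reduction [2–5], which assumes a continuous transition. Section III uses the ghost Gutzwiller variational principle [7,8] and does not need that assumption. Both involve perturbation theory about the gapped insulator, whose existence and smoothness we take for granted.

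At finite $N$ the transition has also been studied with a one level bath (the linearized theory) [9], with quantum Monte Carlo at half filling [10], and with the numerical renormalization group for $N\le5$ [11]. To our knowledge, neither the bounds nor the fixed filling limit have been obtained before.

## II. STABILITY OF THE INSULATOR: SUM RULES OF THE PROJECTED PROBLEM

In the insulator the impurity ground state is the antisymmetric $SU(N)$ multiplet with $Q$ electrons. We write its generators as $S_{\alpha\beta}=s^\dagger_\beta s_\alpha-n\delta_{\alpha\beta}$, with fermions obeying $\sum s^\dagger_\alpha s_\alpha=Q$. When the weight $w$ of the resonance tends to zero, the low energy problem is [4,5]

$$H_{eff}=\sum_{k\alpha}\epsilon_kc^\dagger_{k\alpha}c_{k\alpha}+\sum_{\alpha\beta}c^\dagger_\alpha\,(J_p\delta_{\alpha\beta}+J_sS_{\alpha\beta})\,c_\beta ,\tag{3}$$

where $c_\alpha=\sum_kV_kc_{k\alpha}$ and $\sum_k V_k^2=w$. The matrix $J_p+J_sS$ is the zero frequency Green's function of the insulator within the multiplet. In particular $J_p=G^{ins}(0)$, and $|J_p|<1$ inside the gap. The exchange is antiferromagnetic, $J_s>0$. We keep both constants exact.

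The low energy part of $f_\alpha$ is $F_\alpha=J_pc_\alpha+T_\alpha$, with $T_\alpha=J_s\sum_\beta S_{\alpha\beta}c_\beta$. On the scale of the resonance,

$$G=J_p+G_L,\qquad G_L=\langle\langle F;F^\dagger\rangle\rangle=\sum_k\frac{V_k^2}{\omega-\epsilon_k}.\tag{4}$$

We now resolve the resonance according to band energy. Put $u=\epsilon-J_p$ and

$$e(\epsilon)=\frac{u}{1-J_pu}=\sum_{m\ge1}J_p^{\,m-1}\,\mathcal U_m(\epsilon/2),\tag{5}$$

where $\mathcal U_m$ are Chebyshev polynomials of the second kind. The function $e$ increases across the band. Orthogonality gives $\int\rho e=0$ and $\int\rho e^2=1/(1-J_p^2)$. Elementary algebra yields

$$G_\epsilon=\frac{J_p}{1-J_pu}+\frac1{(1-J_pu)^2}\;\frac1{e(\zeta)-e(\epsilon)} .\tag{6}$$

The first term is the static value in the insulator, and the second carries the resonance.

The map $e$ preserves the upper half plane. By (4), $e(\zeta(\omega))\simeq\omega/w'$ at frequencies beyond the resonance, with $w'=w(1-J_p^2)$. The last fraction in (6) is therefore $w'$ times the Green's function of a level at $w'e(\epsilon)$, coupled to a bath which does not depend on $\epsilon$. Let $\nu(\epsilon)$ be the occupation of that level. Then $0\le\nu\le1$. Moreover $\nu$ is nonincreasing, because a ground state energy is concave in the position of a level.

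The equations of motion of (3) give $\langle\langle c;F^\dagger\rangle\rangle=G_LG$ and $\langle\langle c;c^\dagger\rangle\rangle=G_L+G_L^2G$. By (2), these equal $\int\rho\,uG_\epsilon$ and $\int\rho\,u^2G_\epsilon$ up to a constant. Passing from $F$ to $T=F-J_pc$ supplies a factor $1-J_pu$ for each $T$. Hence, for each flavor,

$$\langle T^\dagger T\rangle=w'\!\int\rho\nu,\qquad\langle c^\dagger T\rangle=w'\!\int\rho\nu e,\qquad\langle c^\dagger c\rangle=w'\!\int\rho\nu e^2 .\tag{7}$$

With the operators in the opposite order, $\nu$ is replaced by $1-\nu$.

These averages are not independent. The anticommutation relations of the $s_\alpha$ imply

$$[S+(N+1)n]\,[S-(1-n)]=0,\qquad[S^T-(N+1)(1-n)]\,[S^T+n]=0,$$

where the products and the transposition refer to the flavor indices. We place the first identity between $c^\dagger$ and $c$, and the second between $c$ and $c^\dagger$. Using (7), we obtain two sum rules,

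$$\int\rho\,\nu\,\varphi=0,\qquad\int\rho\,(1-\nu)\,\bar\varphi=0,\tag{8}$$

with

$$\begin{aligned}\varphi&=[1+(N+1)nJ_se]\,[1-(1-n)J_se],\\ \bar\varphi&=[1-(N+1)(1-n)J_se]\,[1+nJ_se].\end{aligned}\tag{9}$$

Their sum is the criterion of Refs. [4,5],

$$1=J_p^2+J_s^2\left[(N+1)n(1-n)-\langle O_s\rangle\right],\qquad O_s=\frac1w\sum_{\alpha\beta} c^\dagger_\alpha S_{\alpha\beta}c_\beta .\tag{10}$$

Kept separate, they allow us to eliminate the unknown function $\nu$. Define

$$I(x)=\int_{-2}^x\rho\varphi,\qquad\bar I(x)=\int_x^2\rho\bar\varphi,\qquad K(x)=-\int_{-2}^x\rho e\ \ge0 .$$

*No continuous transition is possible at a point where*

$$I(x)>0\quad\text{and}\quad\bar I(x)>0\quad\text{for some }x.\tag{11}$$

To see this, note that $\varphi-\bar\varphi=NJ_se$. Therefore

$$I(y)+\bar I(y)=C-NJ_sK(y),\qquad C=1-\frac{(N+1)n(1-n)J_s^2}{1-J_p^2}.\tag{12}$$

Thus (11) implies $C>0$. It also implies that $e(x)$ lies between $e_1=-1/[(N+1)nJ_s]$ and $e_2=1/[(N+1)(1-n)J_s]$, since otherwise one of the two integrands would be nowhere positive.

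Between $e_1$ and $e_2$ both $\varphi$ and $\bar\varphi$ are positive. We can therefore choose $0<\theta<1$ so that $\theta\varphi-(1-\theta)\bar\varphi$ vanishes at $x$. This polynomial in $e$ has degree at most two, is negative at $e_1$ and is positive at $e_2$. It changes sign upward at $x$, and downward at any other root.

It follows that $\theta I(y)+(1-\theta)\bar I(y)$ has its minimum at $y=x$, $y=-2$ or $y=2$. The value at $x$ is positive by (11), and the other two are $(1-\theta)C$ and $\theta C$. The function is thus positive for all $y$.

A nonincreasing $\nu$ is an average of step functions. So $\theta$ times the first integral in (8) plus $1-\theta$ times the second is an average of this positive function. This contradicts (8) and establishes the claim.

## III. INSTABILITY OF THE INSULATOR: VARIATIONAL ANALYSIS

Let $\epsilon_F$ be the free Fermi energy at filling $n$, and $K_F=K(\epsilon_F)$. We show that *the insulator is not the ground state if*

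$$(N+1)\,J_sK_F>1 .\tag{13}$$

We use the ghost Gutzwiller construction [7] in the form of Ref. [8]. Its ingredients are:

- a Slater determinant $\Psi$ of auxiliary lattice fermions $a_r$;
- a state $\Phi$ of the impurity and of equally many bath orbitals $b_q$;
- a half filled Slater determinant $\Phi_0$ of the $a_r$ and $b_q$ of one site;
- a vector $R_r$, which defines $\tilde a=\sum R_ra_r$.

Suppose that, for each flavor,

$$\langle a_r^\dagger a_{r'}\rangle_\Psi=\langle a_r^\dagger a_{r'}\rangle_{\Phi_0},\quad\langle b_q^\dagger b_{q'}\rangle_\Phi=\langle b_q^\dagger b_{q'}\rangle_{\Phi_0},\quad\langle f^\dagger b_q\rangle_\Phi=\langle\tilde a^\dagger b_q\rangle_{\Phi_0}.\tag{14}$$

These data then define a wave function of the physical electrons. Its energy per site in infinite dimensions is

$$\mathcal L=\langle H_{qp}\rangle_\Psi+\langle H_{imp}\rangle_\Phi-\langle H_0\rangle_{\Phi_0}.$$

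Here, with $\tilde b=\sum V_qb_q$ and flavor sums understood,

$$\begin{aligned}H_{qp}&=\textstyle\sum\lambda_ra_r^\dagger a_r+\epsilon\,\tilde a^\dagger\tilde a\qquad\text{(at band energy }\epsilon),\\ H_{imp}&=\textstyle H_{loc}+\sum\epsilon_qb_q^\dagger b_q+(f^\dagger\tilde b+h.c.),\\ H_0&=\textstyle\sum\lambda_ra_r^\dagger a_r+\sum\epsilon_qb_q^\dagger b_q+(\tilde a^\dagger\tilde b+h.c.).\end{aligned}$$

The parameters $\lambda_r$, $\epsilon_q$ and $V_q$ are Lagrange multipliers and drop out when (14) holds. For infinitely many orbitals, the dynamical mean field solutions are stationary points of $\mathcal L$, with $1/\zeta=\sum R_r^2/(\omega-\lambda_r)$ and $G=\sum V_q^2/(\omega-\epsilon_q)$ [8]. We work in this limit.

The insulator has gapped levels $\lambda_r$ and $\epsilon_q$, together with one decoupled pair $a_0,b_0$ at zero energy, as in the one band case [7,12]. In $\Phi$, the orbital $b_0$ holds $N-Q$ electrons and forms a singlet with the impurity multiplet. In $\Phi_0$, one electron of each flavor is shared by $a_0$ and $b_0$ with weights $n$ and $1-n$. In $\Psi$ the $a_0$ band is flat, so we may fill any interval $W$ of band energies with $\int_W\rho=n$. Put $\kappa=-\int_W\rho e$.

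We switch on small $R_0$ and $V_0$ and dress the three states by perturbation theory. The second order energies per flavor are

$$\begin{aligned}H_{qp}:&\quad R_0^2(1+J_p^2)\left[nJ_p-(1+J_p^2)\kappa\right],\\ H_{imp}:&\quad V_0^2(1-n)\left[J_p-(N+1)nJ_s\right],\\ H_0:&\quad R_0^2\,nJ_p(1+J_p^2)+V_0^2(1-n)J_p+2R_0V_0(1+J_p^2)\sqrt{n(1-n)} .\end{aligned}$$

The first line follows from the shift $R_0^2[\epsilon+\epsilon^2G_\epsilon(0)]$ of the $a_0$ level. The second is the coupling in (3), evaluated in the singlet, where $S=-(N+1)n$. The third uses the static propagators of $H_0$, which are $J_p$ for $\tilde a$, $J_p+J_p^3$ for $\tilde b$, and $J_p^2$ between them.

We have omitted the terms which do not depend on the occupation of $a_0$ and $b_0$. Those of order $V_0^2$ are given by the hole part of $G$ in both $H_{imp}$ and $H_0$. Those of order $R_0^2$ are given by the hole part of $G+G^3$ in both $H_{qp}$ and $H_0$, by (2). They cancel in $\mathcal L$.

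With $v=\sqrt{n(1-n)}\,V_0$ and $R=(1+J_p^2)R_0$, we are left with

$$\delta\mathcal L=-N\left[(N+1)J_sv^2+2vR+\kappa R^2\right].\tag{15}$$

This is a physical energy only if (14) holds. At first order, only the conditions with exactly one index $0$ are affected. The third condition with $q=0$ is $\partial\,\delta\mathcal L/\partial V_0=0$.

The dressed states are eigenstates to first order. Hence $\langle[H_{imp},b_0^\dagger b_q]\rangle=0$, which reads

$$\epsilon_q\langle b_0^\dagger b_q\rangle=V_0\langle f^\dagger b_q\rangle-V_q\langle b_0^\dagger f\rangle .$$

The same equation holds in $\Phi_0$ with $\tilde a$ in place of $f$. Since $\epsilon_q\ne0$, the second condition follows from the third. Similarly,

$$\lambda_r\langle a_0^\dagger a_r\rangle=R_0\langle X^\dagger a_r\rangle-R_r\langle a_0^\dagger X\rangle,$$

with $X=\epsilon\tilde a$ in $\Psi$ and $X=\tilde b$ in $\Phi_0$. The two values of $\langle X^\dagger a_r\rangle$ agree at zeroth order, by stationarity in $R_r$. The first condition therefore follows from $\partial\,\delta\mathcal L/\partial R_0=0$.

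The remaining conditions are violated only at second order. Restoring them does not change $\mathcal L$ to this order, because $\mathcal L$ is stationary at the insulator.

Now assume (13). As $W$ slides from the bottom of the band to the top, $\kappa$ falls continuously from $K_F$ to a negative value. There is thus a position at which $(N+1)J_s\kappa=1$. At that position the choice $v=-\kappa R$ makes both derivatives of (15) vanish. We obtain an admissible state with $\delta\mathcal L=0$.

Next we slide $W$ downward so that $\kappa$ increases by a small $\eta$, keeping $v$ and $R$ fixed. This lowers (15) by $N\eta R^2$ and violates the first condition in (14) by $O(\eta R)$. We restore that condition by mixing $a_0$ with the gapped levels in $\Psi$. This is possible because the response to such a mixing field is a definite matrix. The cost is $O(\eta^2R^2)$, since $\mathcal L$ is stationary in $\Psi$. For small $\eta$ and then small $R$, the energy lies below that of the insulator. This establishes (13).

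## IV. THE LIMIT OF LARGE DEGENERACY

At a continuous transition, both (11) and (13) must fail. We now show that this fixes the transition at large $N$. We let $J_p$ range over a fixed compact subset of $(-1,\frac13]$, so that $e$ and its derivative are bounded.

Consider first small $n$, and suppose that $(N+1)nJ_s|e(-2)|<1$, where $|e(-2)|=(2+J_p)/(1+J_p)^2$. Then $\varphi(-2)>0$, so $I(x)>0$ for $x$ near $-2$. Also $\bar I(x)\to C$ as $x\to-2$.

To see that $C>0$, use $(N+1)n>1$, which gives $(N+1)n(1-n)J_s^2<e(-2)^{-2}$. The product $(1-J_p^2)\,e(-2)^2$ decreases with $J_p$ and still exceeds one at $J_p=\frac13$. Thus $C>0$ and (11) holds. At the transition we therefore have, for every $N$,

$$K_F\ \le\ \frac1{(N+1)J_s}\ \le\ n\,|e(-2)| .\tag{16}$$

Since $\epsilon_F+2=O(n^{2/3})$, the ratio of the two ends is $1-O(n^{2/3})$.

Consider next large $Q$. The function $K_F$ is concave in $n$ and positive at $n=\frac12$, so $K_F\ge cn$ with $c>0$. The failure of (13) then gives $(N+1)nJ_s^2=O(1/Q)$. Expanding (9), we find that $I(\epsilon_F)/n$ and $\bar I(\epsilon_F)/(1-n)$ are both at least $1-(N+1)J_sK_F-O(1/Q)$.

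Together the two estimates give, at the transition,

$$(N+1)\,J_sK_F=1-O\!\left(\min\{n^{2/3},Q^{-1}\}\right).\tag{17}$$

The error is $O(N^{-2/5})$, uniformly in the filling. At fixed $n$ one has $J_p\to0$ and $J_s\to4/U$ at the center of the plateau, and (17) reduces to the result of Ref. [5].

For fixed $Q$ it is convenient to introduce

$$A=nJ_s-J_p,\qquad B=J_s-A,\qquad\chi=(Q+1)A+QB .$$

Then $(N+1)nJ_s=\chi+J_p$, and equality on the right of (16) becomes $\chi(2+J_p)=1$. As $N\to\infty$ the hole weight per flavor vanishes and $J_p\to-A\le0$. Restoring $t$, *the Mott boundary at infinite degeneracy and fixed filling is*

$$\boxed{\ \chi\,(2t-t^2A)=1\ }\tag{18}$$

Let $E_+=QU-\mu$ and $E_-=\mu-(Q-1)U$ be the atomic energies for adding and removing an electron. In the atomic limit $A=1/E_+$ and $B=1/E_-$. Then $\chi$ is the susceptibility of a site holding $Q$ bosons, in line with the known bosonic behavior of fermions with many flavors [13].

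The Gutzwiller boundary results from using this atomic $\chi$ and dropping the term $t^2A$. At fixed $Q$ neither step is justified, because $E_\pm/t$ remains finite.

Equations (10) and (18) also show that $\langle O_s\rangle$ tends to the finite value $Q-(1-A^2)/J_s^2$. Its value in the strong coupling singlet is $-N(N+1)n(1-n)$, which diverges. Using that value, as a one level bath does, or any fixed fraction of it, would give a spurious growth $U_{c2}\propto\sqrt N$.

## V. COMPARISON BETWEEN ONE, TWO AND INFINITELY MANY BANDS

It remains to evaluate $A$ and $B$. In a member of the multiplet with definite flavors, the static Green's function is $-A$ for an empty flavor and $B$ for an occupied one.

For $U\to\infty$ at fixed $E_-$ the insulator is solvable, as in the retraceable path problem [14]. The bath has only a hole band, and $A=0$. After an electron is removed, any of $N-Q+1$ flavors can enter from the bath, each with hybridization $nB$. Only that same flavor can return. The argument at fixed $E_+$ is analogous, with $B=0$. In the two cases, respectively,

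$$E_-=\frac1B+n(N-Q+1)B,\qquad E_+=\frac1A+(1-n)(Q+1)A .\tag{19}$$

For $N\to\infty$, Eq. (18) gives $B=1/(2Q)$ on the hole side and $(Q+1)A(2-A)=1$ on the electron side. Doping therefore begins at

$$E_-=\left(2Q+\tfrac12\right)t,\qquad E_+=2(Q+1)\,t .\tag{20}$$

The jump of the chemical potential at large $U$ is

$$g_2=U-\left(4Q+\tfrac52\right)t .\tag{21}$$

The edges of the Hubbard bands lie at $E_-=2t\sqrt Q$ and $E_+=2t\sqrt{Q+1}$. The doped states are thus inside the gap, as Fisher, Kotliar and Moeller found for one band [3], and their position is here given in closed form. At density one, holes enter exactly $t/2$ above the lower Hubbard band. The Gutzwiller value $E_-=2Qt$ misses this shift.

For finite $U$ we expand in the hybridization. To leading order the bath has a particle level of weight $1-n$ and energy $E_+$, and a hole level of weight $n$ and energy $E_-$. With $g=Nn(1-n)$, the ground state is lowered by $2g/U$ and has weight $2g/U^2$ outside the atomic state. The particle part of the static Green's function of an empty flavor has magnitude

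$$\frac1{E_+}-\frac{2g}{U^2E_+}-\frac{2g}{UE_+^2}+\sum_j\frac1{E_j}\left(\frac{v_j}{E_+}+c_j\right)^2 .$$

Here $v_j$ is the hopping amplitude to an intermediate state of energy $E_j$, and $c_j$ is the amplitude already present in the ground state. There are three kinds of intermediate state:

- One of the $Q$ original electrons leaves: $v_j^2=1-n$, $c_j=v_j/U$, $E_j=E_+$.
- The added electron leaves: $v_j^2=1-n$, $c_j=0$, $E_j=E_+$.
- One of $N-Q-1$ further flavors enters: $v_j^2=n$, $c_j=v_j/U$, $E_j=E_++2U$.

Subtracting the hole part $n/(U^2E_-)$, we obtain

$$A=\frac1{E_+}+\frac{g+1-n}{E_+^3}-\frac g{U^2E_+}+\frac{(g-n)(U+E_+)^2}{U^2E_+^2(2U+E_+)}-\frac n{U^2E_-}+O(t^4).\tag{22}$$

The expression for $B$ follows by exchanging $E_+\leftrightarrow E_-$ and $n\leftrightarrow1-n$.

At half filling $J_p=0$ and $J_s=\frac4U\left[1+\frac{6N+3}{5U^2}\right]$. Conditions (11) with $x=0$ and (13) then confine the transition to

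$$J_s\le\frac{3\pi}{4(N+1)},\qquad\frac{N+1}4J_s^2+\frac{4N}{3\pi}J_s\ge1 .$$

For $N=4$ and $Q=1$ we integrate the series (5) term by term. At the tip of the lobe $J_p\approx-0.12$. Condition (13) holds for $J_s>0.574$, and (11) holds for $J_s<0.54$ with $x\approx-0.87$.

For $N=\infty$ and $Q=1$, the atomic tip is at $E_+=4+2\sqrt2$ and $E_-=2+2\sqrt2$. There (22) corrects $\chi$ by $\delta\chi=0.0203$. To first order, (18) gives

$$U_{c2}=(3+2\sqrt2)\left(2+4\,\delta\chi-1/E_+\right)\approx11.3\,t .$$

The results are collected below.

| $N$ | $Q$ | $U_{c2}/D$ from (11), (13), (22) | Estimate of Ref. [4] |
|---|---|---|---|
| 2 | 1 | 2.8 to 3.0 | 2.4 |
| 4 | 1 | 3.8 to 4.0 | 2.5 |
| 4 | 2 | 4.5 to 4.8 | 3.9 |
| $\infty$ | 1 | 5.6 | none |

The first row contains the renormalization group value $2.94$ [15]. The table inherits the truncation of (22), so its entries are not strict bounds. Equations (11), (13), (18) and (20) involve no such truncation.

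At density one, then, $U_{c2}$ rises by about a third from one band to two, and it saturates at nearly twice the one band value. The weak dependence found in Ref. [4] comes largely from taking $-\frac54$ as the strong coupling value of $\langle O_s\rangle$ for two bands. That is the value for a single bath electron, whereas the singlet has $-\frac{15}4$.

Our analysis does not exclude a first order transition, which could only remove the insulator earlier. Condition (13) would hold in that case as well. We have not treated $U_{c1}$, ordered phases, or a finite intraatomic exchange.
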